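\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand\ep\varepsilon
\newcommand\la\lambda
\newcommand\La\Lambda
\DeclareMathOperator\im{Im}
\DeclareMathOperator\dist{dist}
\DeclareMathOperator\pr{pr}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\title{Universal hyperbolic Forms and their Cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
By the Helton--Vinnikov Theorem, one polynomial, the symmetric determinant, accounts for all ternary hyperbolic forms of a given degree. In higher dimension this fails, and hyperbolicity cones need not even be projections of spectrahedra. We show that the determinant has a replacement in every dimension. For all $n$ and $d$ there is one hyperbolic form, with rational coefficients and of degree $d(2d+1)$, that has every hyperbolic form of degree $d$ in $n+1$ variables as a localization. Its open hyperbolicity cone projects onto the cones of all these forms. Thus the projected Lax conjecture for open cones becomes true when the semidefinite cones are replaced by another sequence of hyperbolicity cones. We also show that the original formulation by Lax has no such repair: no countable set of hyperbolic forms yields a power of every hyperbolic quartic in six variables by definite linear substitutions.
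\end{abstract}
\maketitle

\section{Introduction}

Hyperbolic forms in three variables have a normal form. It was predicted by Lax \cite{Lax} and established in \cite{HV}, see also \cite{LPR}. An algebraic proof is due to Hanselka \cite{Han}.

\begin{thm}[Helton--Vinnikov]\label{thm:hv}
If $F\in\R[T,X_1,X_2]$ is hyperbolic of degree $d$ with respect to $(1,0,0)$ and $F(1,0,0)=1$, then $F=\det(TI_d+X_1A_1+X_2A_2)$ for some real symmetric matrices $A_1,A_2$.
\end{thm}

\noindent
Here a real form $F$ is \emph{hyperbolic} with respect to $e$ if $F(e)>0$ and $\tau\mapsto F(a+\tau e)$ has only real roots for every real point $a$. Its \emph{hyperbolicity cone} $\La(F)$ is the component of $\{F\neq0\}$ that contains $e$. As in \cite{Han}, this cone is taken to be open. Its dual $\La(F)^*$ is the closed cone of linear forms that are nonnegative on it.

\medskip
Theorem~\ref{thm:hv} reduces a continuum of forms and cones to one standard object in each degree. The higher dimensional versions of the Lax conjecture ask for the same reduction, with the same standard object, in successively weaker senses, and they have turned out to be false. Br\"and\'en \cite{Bra} found a hyperbolic form no power of which is a definite determinant. The \emph{generalized Lax conjecture} says that every hyperbolicity cone is a linear section of a semidefinite cone, and the \emph{projected Lax conjecture} says that it is a linear image of such a section. Counterexamples to both were given recently by OpenAI \cite{OA1,OA2}. (For these two questions it does not matter whether open or closed cones are used, see \cite{NP}.) The general positive results need smoothness. Netzer and Sanyal \cite{NS} proved the projected conjecture for cones with smooth boundary, and Kummer and Netzer \cite{KN} report a proof of the generalized conjecture for strictly hyperbolic forms. Every hyperbolicity cone is a section of a cone of nonnegative polynomials \cite{KPV}, but this description leaves the class of hyperbolicity cones.

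This raises the question whether the determinant is merely the wrong standard object, or whether there is no standard object at all. The answer depends on the operation that is allowed. Recall from \cite{ABG} that the \emph{localization} $U_p$ of a form $U$ at a point $p$ is the lowest nonzero homogeneous part of $v\mapsto U(p+v)$. Our main result is the following.

\begin{thm}\label{thm:main}
Let $n\geq1$ and $d\geq2$. There is a hyperbolic form $U=U_{n,d}$ on some $\R^N$, with rational coefficients and of degree $d(2d+1)$, with the following property. For every hyperbolic form $F$ of degree $d$ on $\R^{n+1}$ there are a point $p\in\partial\La(U)$ and a surjective linear map $\pi:\R^N\to\R^{n+1}$ such that
\begin{enumerate}[(1)]
\item $U_p=F\circ\pi$,
\item $\pi(\La(U))=\La(F)$,
\item $\ell\mapsto\ell\circ\pi$ is a bijection from $\La(F)^*$ onto the exposed face $\La(U)^*\cap p^\perp$.
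\end{enumerate}
\end{thm}

Nothing is assumed about the singularities of $F$. The degree of $U$, which is the parameter of the barrier $-\log U$ in interior point methods \cite{Gul}, does not depend on $n$.

\begin{cor}\label{cor:sequence}
There is a sequence of hyperbolic forms $U_2,U_3,\dots$ with rational coefficients such that every hyperbolicity cone is a linear image of $\La(U_d)$, and every dual hyperbolicity cone is linearly isomorphic to an exposed face of $\La(U_d)^*$, for all sufficiently large $d$.
\end{cor}

So hyperbolic programming, like linear and semidefinite programming, is optimization over one fixed sequence of cones. This is not true for formal reasons alone, because the analogous statement for the operation in Theorem~\ref{thm:hv} is false. Call a form $G$, hyperbolic with respect to $e$, a \emph{definite restriction} of a hyperbolic form $U$ if $G=U\circ A$ for a real linear map $A$ with $Ae\in\La(U)$. For the symmetric determinant $U$, this means that $G$ has a definite determinantal representation.

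\begin{thm}\label{thm:obstruction}
For every countable set $\mathcal U$ of hyperbolic forms there is a hyperbolic quartic $F$ in six variables such that no power $F^m$, $m\geq1$, is a definite restriction of a member of $\mathcal U$.
\end{thm}

The obstructions in \cite{LPR,Bra} are specific to determinants. Theorem~\ref{thm:obstruction} rules out every other countable list of candidates, whatever their degrees and numbers of variables.

\medskip
Our starting point is the way Theorem~\ref{thm:hv} is read in \cite{Han}. There the real rooted polynomials are shown to be the \textbf{image} of a polynomial map, and their coefficients are allowed to be \textbf{nonlinear} in a weighted sense. We use both features, without matrices. First we show that any polynomial family of hyperbolic forms occurs among the localizations of a single form. The parameters become new variables, and their nonlinearity is absorbed by a denominator with \textbf{simple} real roots. Then we show that \textbf{all} hyperbolic forms of given degree and dimension fit into one such family. The difficulty lies on the boundary of the set of hyperbolic forms. The family has to reach every boundary point, so it is not enough to approximate by smooth forms as in \cite{Nuij,Han}. Instead we use a smoothing operator of de Bruijn \cite{dB} with a strength that vanishes at the forms we need to reach.

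\begin{dfn}
Let $X=(X_1,\dots,X_n)$. A \emph{family} with parameter $s\in\R^m$ is a polynomial
\[\Phi_s(T,X)=T^d+\sum_{j=1}^d a_j(s,X)T^{d-j}\]
with rational coefficients, where $a_j$ is homogeneous of degree $j$ in $X$. It has \emph{weight at most $k$} if every $a_j$ has degree at most $kj$ in $s$. It is \emph{hyperbolic} if all its members $\Phi_s$, $s\in\R^m$, are hyperbolic with respect to $(1,0,\dots,0)$. A hyperbolic family is \emph{complete} if every such form of degree $d$ that is monic in $T$ is a member.
\end{dfn}

For $n=2$, Theorem~\ref{thm:hv} gives a complete family of weight one, with the entries of $A_1$ and $A_2$ as parameters.

\medskip
Section~\ref{sec:basics} collects notation and two lemmas on roots. The central construction, from a family to a single form, is carried out in Section~\ref{sec:families}. In Section~\ref{sec:param} we find a complete family. In Section~\ref{sec:refine} we lower its weight to $2d$ and deduce Theorem~\ref{thm:main} and Corollary~\ref{cor:sequence}. Theorem~\ref{thm:obstruction} is proved in Section~\ref{sec:obstruction}, which ends with what remains open.

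\section{Notation and some Facts about Roots}\label{sec:basics}

We fix $n\geq1$ and $d\geq2$ and use the following notation.
\begin{itemize}
\item $|\cdot|$ is the Euclidean norm of a vector or the Frobenius norm of a matrix. In particular $|X|^2=X_1^2+\dots+X_n^2$.
\item $M$ is the set of real forms $f=T^d+\sum_{j=1}^da_j(X)T^{d-j}$ of degree $d$. We regard it as a vector space whose coordinates are the coefficients of the $a_j$, with the norm $\|f\|:=\max_j\max_{|x|=1}|a_j(x)|$.
\item $H\subseteq M$ is the closed set of forms that are hyperbolic with respect to $(1,0,\dots,0)$.
\item The \emph{width} of $f\in M$ is
\[w(f):=\max\{\,|\im z| \mid z\in\C,\ x\in\R^n,\ |x|=1,\ f(z,x)=0\,\}.\]
Thus $f\in H$ if and only if $w(f)=0$.
\end{itemize}
We will use the basic results of G\aa rding \cite{Gar}. If $F$ is hyperbolic with respect to $e$, then $\La(F)$ is convex, $F$ is hyperbolic with respect to each point of $\La(F)$, and
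\begin{equation}\label{eq:cone}
\La(F)=\{\,a \mid F(a+\tau e)\neq0\text{ for all }\tau\geq0\,\}.
\end{equation}
For $F\in H$ this says that $(t,x)\in\La(F)$ if and only if $t$ is greater than all roots of $F(T,x)$.

\begin{lem}\label{lem:width}
For $f\in M$ and $g\in H$ we have
\begin{enumerate}[(1)]
\item $w(f)\leq1+\|f\|$,
\item $w(f)^d\leq d\,\|f-g\|\,(1+\|f\|)^{d-1}$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $|x|=1$ and $f(z,x)=0$. Cauchy's bound gives $|z|\leq1+\|f\|$, which proves (1). Since $g(T,x)$ is monic with $d$ real roots,
\[|\im z|^d\leq|g(z,x)|=|g(z,x)-f(z,x)|\leq\|f-g\|\sum_{j=1}^d|z|^{d-j},\]
and (2) follows.
\end{proof}

\begin{dfn}
For $\rho\geq0$ and $f\in M$ put
\begin{align*}
B_\rho f&:=\tfrac12\bigl(f(T+i\rho|X|,X)+f(T-i\rho|X|,X)\bigr)\\
&\phantom{:}=\sum_{l\geq0}\frac{(-1)^l\rho^{2l}|X|^{2l}}{(2l)!}\,\frac{\partial^{2l}f}{\partial T^{2l}}\in M.
\end{align*}
\end{dfn}

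Part (1) of the next lemma goes back to de Bruijn \cite{dB}. We include the short argument.

\begin{lem}\label{lem:bruijn}\
\begin{enumerate}[(1)]
\item If $w(f)\leq\rho$, then $B_\rho f\in H$.
\item Let $f_s$ be a family and $P$ a polynomial over $\Q$ with $w(f_s)^2\leq P(s)$ for all $s$. Then $\Phi_s:=B_{\sqrt{P(s)}}f_s$ is a hyperbolic family, and $\Phi_s=f_s$ whenever $P(s)=0$. If $f_s$ has weight at most $k$ and $\deg P\leq2k$, then $\Phi_s$ has weight at most $k$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) As $H$ is closed, we may assume $\rho>w(f)$. Let $|x|=1$ and $\im t>0$. Every root $z$ of $f(T,x)$ satisfies
\[|t+i\rho-z|^2-|t-i\rho-\overline z|^2=4(\im t)(\rho-\im z)>0.\]
Conjugation permutes the roots, so $|f(t+i\rho,x)|>|f(t-i\rho,x)|$. Hence the real polynomial $(B_\rho f)(T,x)$ has no root in the upper half plane, and all its roots are real.

(2) Let $a_0=1,a_1,\dots,a_d$ be the coefficients of $f_s$. The coefficient of $T^{d-j}$ in $\Phi_s$ is a rational linear combination of the products $P^l|X|^{2l}a_{j-2l}$. Together with (1) this gives all the claims.
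\end{proof}

\section{Representations of Hyperbolic Families}\label{sec:families}

A hyperbolic family is real rooted in $T$ for all real values of $s$ and $X$. It is not a hyperbolic form in $(T,X,s)$, because its degree in $s$ is too high. Ordinary homogenization does not help, since it amounts to giving the roots a pole of high order in the new variable. We distribute this pole over distinct real points. The residues then have only quadratic size, and one quadratic form makes all of them positive.

\begin{thm}\label{thm:family}
Let $\Phi_s$, $s\in\R^m$, be a hyperbolic family of weight at most $2k$, where $k\geq1$. Then there is a hyperbolic form $U$ over $\Q$ of degree $d(2k+1)$ in $N=n+m+3$ variables such that (1)--(3) of Theorem~\ref{thm:main} hold, with suitable $p$ and $\pi$, for every member $F$ of the family.
\end{thm}

\begin{proof}
We write down $U$, prove that it is hyperbolic, describe the relevant part of its cone, and finally localize.

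\medskip
\emph{The form.} Let $S=(S_0,\dots,S_m)$ and
\[\Psi(S;T,X):=T^d+\sum_{j=1}^dS_0^{2kj}\,a_j\Bigl(\frac{S_1}{S_0},\dots,\frac{S_m}{S_0},X\Bigr)T^{d-j}.\]
This is a polynomial, and its coefficient of $T^{d-j}$ is homogeneous of degree $2kj$ in $S$ and of degree $j$ in $X$. For $\sigma\in\R^{m+1}$ and $x\in\R^n$, the polynomial $\Psi(\sigma;T,x)$ has only real roots
\[\la_1(\sigma,x)\leq\dots\leq\la_d(\sigma,x).\]
Indeed, for $\sigma_0\neq0$ it is a member of the family evaluated at $(T,\sigma_0^{2k}x)$, and the case $\sigma_0=0$ follows by taking limits. The $\la_i$ are continuous. By homogeneity and compactness of the unit spheres there is an integer $C\geq1$ with
\begin{equation}\label{eq:rootbound}
|\la_i(\sigma,x)|\leq C|\sigma|^{2k}|x|\qquad\text{for all }i,\sigma,x.
\end{equation}
With one more variable $Z$ we define
\[q:=\prod_{j=1}^k\bigl(Z^2-j^2|S|^2\bigr),\qquad\kappa:=C\bigl(|S|^2+|X|^2\bigr),\qquad W:=qT-\kappa q',\]
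where $q'=\partial q/\partial Z$, and
\begin{equation}\label{eq:U}
U(T,Z,S,X):=\Psi(S;W,X).
\end{equation}
Since $W$ is a form of degree $2k+1$, $U$ is a form of degree $d(2k+1)$ with rational coefficients. At $e:=(1,1,0,0)$ it takes the value $1$.

\medskip
\emph{Hyperbolicity.} Fix real values $\sigma$ and $x$ for $S$ and $X$. Then
\begin{equation}\label{eq:factor}
U(T,Z,\sigma,x)=q^d\prod_{i=1}^d\varphi_i(T,Z),\qquad\varphi_i:=\frac{W-\la_i(\sigma,x)}{q}.
\end{equation}
Suppose that $\sigma\neq0$. Then $q$ has the $2k$ simple roots $z_\nu=\nu|\sigma|$ with $\nu=\pm1,\dots,\pm k$, and partial fractions give
\begin{equation}\label{eq:partial}
\varphi_i=T-\sum_\nu\frac{c_{i\nu}}{Z-z_\nu},\qquad c_{i\nu}=\kappa+\frac{\la_i(\sigma,x)}{q'(z_\nu,\sigma)}.
\end{equation}
Any two of the $z_\nu$ have distance at least $|\sigma|$, so $|q'(z_\nu,\sigma)|\geq|\sigma|^{2k-1}$. By \eqref{eq:rootbound},
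\[c_{i\nu}\geq\kappa-C|\sigma||x|\geq\kappa/2>0.\]
If $\sigma=0$, then all $\la_i$ vanish and $\varphi_i=T-2k\kappa/Z$ with $\kappa\geq0$.

In both cases $q\neq0$ and $\im\varphi_i>0$ whenever $T$ and $Z$ take values in the open upper half plane. Therefore $U(a+\tau e)\neq0$ for real $a$ and $\im\tau>0$. As $U$ is real, it is hyperbolic with respect to $e$.

\medskip
\emph{The cone.} Let $a=(t,z,\sigma,x)$ lie in the open set $\Omega:=\{z>k|\sigma|>0\}$. Along the ray $a+\tau e$, $\tau\geq0$, the values $\sigma$ and $x$ are constant and $q$ is positive. By \eqref{eq:partial} each $\varphi_i$ increases strictly to $+\infty$ along this ray. So \eqref{eq:cone} and \eqref{eq:factor} show that, for $a\in\Omega$,
\begin{equation}\label{eq:coneU}
a\in\La(U)\iff W(a)>\la_d(\sigma,x).
\end{equation}

\medskip
\emph{Localization.} Let $F=\Phi_s$ and $\sigma:=(1,s)$, so that $\Psi(\sigma;T,X)=F$. Choose $z>k|\sigma|$ with $q(z,\sigma)=1$ and put
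\[p:=\bigl(C|\sigma|^2q'(z,\sigma),\,z,\,\sigma,\,0\bigr)\in\Omega.\]
Then $W(p)=0$ and $U(p)=0$. Let $\omega$ be the differential of $W$ at $p$. Write $v_S$ and $v_X$ for the $S$- and $X$-components of $v\in\R^N$, and define
\[\pi(v):=(\omega(v),v_X).\]
The coefficient of $T$ in $\omega$ is $q(z,\sigma)=1$, so $\pi$ is surjective. Euler's identity gives $\omega(p)=0$ and thus $\pi(p)=0$.

(1) Since $\Psi$ is homogeneous of degree $d$ in $(T,X)$,
\[\ep^{-d}U(p+\ep v)=\Psi\bigl(\sigma+\ep v_S;\ \ep^{-1}W(p+\ep v),\ v_X\bigr).\]
For $\ep\to0$ this tends to $F(\pi(v))$. Hence $U_p=F\circ\pi$.

(2) For small $\ep>0$ the point $p+\ep v$ lies in $\Omega$. By \eqref{eq:coneU} it lies in $\La(U)$ if and only if
\begin{equation}\label{eq:limit}
\ep^{-1}W(p+\ep v)>\la_d(\sigma+\ep v_S,v_X).
\end{equation}
The two sides tend to $\omega(v)$ and $\la_d(\sigma,v_X)$, respectively. Consequently
\begin{equation}\label{eq:lift}
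\pi(v)\in\La(F)\implies p+\ep v\in\La(U)\text{ for all small }\ep>0.
\end{equation}
In particular $p\in\partial\La(U)$. In the situation of \eqref{eq:lift}, the point $v+p/\ep\in\La(U)$ has the same image as $v$. This proves $\La(F)\subseteq\pi(\La(U))$.

Conversely let $v\in\La(U)$. The cone $\La(U)$ is open and convex and has $p$ in its closure, so it contains $p+\ep v$ for all $\ep>0$. Passing to the limit in \eqref{eq:limit} gives $\omega(v)\geq\la_d(\sigma,v_X)$. Thus $\pi(\La(U))$ lies in the closure of $\La(F)$. Being open, it lies in $\La(F)$.

(3) If $\ell\in\La(F)^*$, then $\ell\circ\pi\in\La(U)^*\cap p^\perp$ by (2) and because $\pi(p)=0$. Conversely, by \eqref{eq:lift} every element of $\La(U)^*\cap p^\perp$ is nonnegative on $\pi^{-1}(\La(F))$. It therefore vanishes on $\ker\pi$, and equals $\ell\circ\pi$ for a unique $\ell\in\La(F)^*$.
\end{proof}

\section{Polynomial parametrization of hyperbolic forms}\label{sec:param}

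We now need to show that $H$ is the image of a Euclidean space under a polynomial map. For general semialgebraic sets this is a restrictive condition, see \cite{FG}. It is easy, however, to obtain $H$ as the image of a smooth real variety $V\subseteq\R^r$, and our task is to extend this map to $\R^r$ without leaving $H$.

An arbitrary extension takes values whose width may be as large as the $d$-th root of the distance to $V$. No polynomial vanishing on $V$ can dominate that. So we first retract onto $V$ up to an error of high order, and only then apply Lemma~\ref{lem:bruijn}.

We use two standard facts. The first is the infinitesimal lifting property of smooth algebras \cite[\S17]{EGA}. The second is H\"ormander's global form of the \L ojasiewicz inequality \cite{Hor}.

\begin{prop}\label{prop:lifting}
Let $I$ be an ideal of $\Q[Y]=\Q[Y_1,\dots,Y_r]$ such that $\Q[Y]/I$ is smooth over $\Q$. Then for every $l\geq1$ the surjection $\Q[Y]/I^l\to\Q[Y]/I$ has a section that is a homomorphism of $\Q$-algebras.
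\end{prop}

\begin{prop}\label{prop:loj}
Let $G\in\R[Y]$ have nonempty real zero set $V$. Then there are positive integers $a,b,C$ such that $\dist(y,V)^a\leq C(1+|y|^2)^b|G(y)|$ for all $y\in\R^r$.
\end{prop}

\begin{lem}\label{lem:smooth}
There are an ideal $I\subseteq\Q[Y_1,\dots,Y_r]$ with $\Q[Y]/I$ smooth over $\Q$ and a coordinate projection $\pr:\R^r\to M$ that maps the real zero set $V$ of $I$ onto $H$.
\end{lem}
\begin{proof}
By quantifier elimination, $H$ is a finite union of sets of the form
\[\{h_0=0,\ h_1>0,\dots,h_l>0\}\]
with polynomials $h_j$ over $\Q$. Each of them is the projection of the set of real points of the affine $\Q$-variety given by $h_0=0$ and $u_j^2h_j=1$ for $1\leq j\leq l$. By generic smoothness and Noetherian induction, every affine $\Q$-variety is a finite union of smooth affine locally closed $\Q$-subvarieties. The disjoint union of all the pieces obtained in this way is smooth and affine. It comes with a morphism to $M$ that maps its real points onto $H$. Now present its coordinate ring by generators that include the coordinates of this morphism.
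\end{proof}

The set $V$ need not be compact, connected or of pure dimension.

\begin{lem}\label{lem:complete}
There is a complete hyperbolic family.
\end{lem}
\begin{proof}
Take $I=(g_1,\dots,g_t)$, $V$ and $\pr$ from Lemma~\ref{lem:smooth}. Put $G:=\sum g_i^2$ and let $a$ be the exponent from Proposition~\ref{prop:loj}. For nonnegative functions on $\R^r$, write $\alpha\preceq\beta$ if $\alpha(y)\leq C(1+|y|^2)^b\beta(y)$ for some $b,C\in\N$ and all $y$.

Apply Proposition~\ref{prop:lifting} with $l=ad$, and let $\theta_i\in\Q[Y]$ represent the image of $Y_i$ under the section. The polynomial map $\theta=(\theta_1,\dots,\theta_r)$ satisfies
\[\theta_i\equiv Y_i\bmod I\qquad\text{and}\qquad g_i\circ\theta\in I^{ad}.\]
So $\theta$ is the identity on $V$, and $G\circ\theta\in I^{2ad}$. Since $|g_i|\leq\sqrt G$, the latter implies $G\circ\theta\preceq G^{ad}$. Proposition~\ref{prop:loj}, applied at the point $\theta(y)$, now yields
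\[\dist(\theta(y),V)\preceq G(y)^d.\]

Consider the family $f_y:=\pr(\theta(y))$. Because $\pr(V)=H$, we have $\dist(f_y,H)\preceq G(y)^d$, and clearly $\|f_y\|\preceq1$. Lemma~\ref{lem:width}~(2) gives $w(f_y)\preceq G(y)$. Hence
\[w(f_y)^2\leq P(y):=C(1+|y|^2)^bG(y)^2\]
for suitable $b,C\in\N$. Lemma~\ref{lem:bruijn}~(2) provides a hyperbolic family that agrees with $\pr$ on $V$. It is therefore complete.
\end{proof}

\section{Refinement}\label{sec:refine}

Lemma~\ref{lem:complete} and Theorem~\ref{thm:family} already produce a universal form, but they give no control over its degree. We now trade degree for additional parameters. The monomials in the old parameters become independent parameters, and the failure of the quadratic relations between them is compensated by a second use of Lemma~\ref{lem:bruijn}.

\begin{thm}\label{thm:param}
There is a complete hyperbolic family of weight at most $2d$. In particular, $H$ is the image of a Euclidean space under a polynomial map of degree at most $2d^2$.
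\end{thm}

\begin{proof}
Let $\Phi_y$, $y\in\R^r$, be a complete family, of degree at most $D\geq1$ in $y$. Let $\mathcal M$ be the set of monomials in $Y_1,\dots,Y_r$ of degree at most $D$, and put $\mathbf m(y):=(\mu(y))_{\mu\in\mathcal M}$. Then $\Phi_y=L(\mathbf m(y))$ for a linear map $L:\R^{\mathcal M}\to M$ with rational coefficients.

The new parameters are the vectors $s=(s_\mu)_{\mu\in\mathcal M}$ whose entry at the monomial $1$ equals $1$. They form a Euclidean space, and they satisfy $|s|\geq1$. To each $s$ we associate the point $y=(s_{Y_1},\dots,s_{Y_r})$.

For every $\mu\neq1$ fix a factorization $\mu=Y_i\nu$ and put $Q_\mu(s):=s_{Y_i}s_\nu-s_\mu$. Then
\[\mu(y)-s_\mu=y_i\bigl(\nu(y)-s_\nu\bigr)+Q_\mu(s).\]
By induction on the degree, $\mu(y)-s_\mu$ is a sum of terms $Q_{\mu'}(s)\,\nu'(y)$ with monomials $\nu'$ of degree less than $\deg\mu$. In matrix form this reads
\begin{equation}\label{eq:fixed}
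\mathbf m(y)=s+R\,\mathbf m(y).
\end{equation}
The entries of $R=R(s)$ are integer polynomials of degree at most two, and they vanish if $s=\mathbf m(y)$. Iterating \eqref{eq:fixed} gives
\[\mathbf m(y)=\sum_{j=0}^{d-1}R^js+R^d\,\mathbf m(y).\]
We define
\[f_s:=L\Bigl(\sum_{j=0}^{d-1}R^js\Bigr).\]
This family has degree at most $2d-1$ in $s$, and so it has weight at most $2d$. We estimate its width in two cases. The constants $C_1,C_2,\dots$ do not depend on $s$.

If $|R|\leq\frac12$, then \eqref{eq:fixed} implies $|\mathbf m(y)|\leq2|s|$. Hence
\[\|f_s-\Phi_y\|\leq C_1|R|^d|s|\qquad\text{and}\qquad1+\|f_s\|\leq C_2|s|.\]
Since $\Phi_y\in H$, Lemma~\ref{lem:width}~(2) gives $w(f_s)\leq C_3|R||s|$.

If $|R|\geq\frac12$, then Lemma~\ref{lem:width}~(1) and the bound $|R|\leq C_4|s|^2$ give
\[w(f_s)\leq C_5|R|^{d-1}|s|\leq C_6|R||s|^{2d-3}.\]

As $2d-3\geq1$, in both cases
\[w(f_s)^2\leq P(s):=C_7|R(s)|^2|s|^{2(2d-3)}\]
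for an integer $C_7$. The polynomial $P$ has degree at most $4d-2$. By Lemma~\ref{lem:bruijn}~(2), the family $B_{\sqrt{P(s)}}f_s$ is hyperbolic of weight at most $2d$. For $s=\mathbf m(y)$ we have $R=0$, so the corresponding member is $\Phi_y$. Thus the new family is complete as well.
\end{proof}

The main theorem and its corollary now follow.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Theorem~\ref{thm:family} with $k=d$ to the family from Theorem~\ref{thm:param}. If $F$ is hyperbolic of degree $d$ with respect to $e$, rescale $e$ so that $F(e)=1$ and take it as the first basis vector. In these coordinates $F\in H$, so $F$ is a member of the family.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sequence}]
Put $U_d:=U_{d,d}$. Let $F=T^{d_0}+a_1(X)T^{d_0-1}+\dots$ be hyperbolic of degree $d_0\geq1$ in $n+1$ variables, and let $d\geq\max\{n,d_0,2\}$. The root of $T+a_1(x)/d_0$ is the mean of the roots of $F(T,x)$. Therefore $F\cdot(T+a_1/d_0)^{d-d_0}$ has degree $d$ and the same cone as $F$. Viewed as a form in $d+1$ variables, it has the cone $\La(F)\times\R^{d-n}$. This cone projects onto $\La(F)$, and its dual is isomorphic to $\La(F)^*$. Now apply Theorem~\ref{thm:main}. The cone of a constant form is a whole vector space. It is a projection of a half space, and its dual is the face $\{0\}$, so this case is covered too.
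\end{proof}

\section{An Obstruction for Restrictions}\label{sec:obstruction}

To prove Theorem~\ref{thm:obstruction} we exhibit quartics with a parameter that cannot vary inside a fixed hyperbolic form. They are built from the circulant members of Hildebrand's family of copositive matrices \cite{Hil}. The passage from a nonnegative quartic to a hyperbolic one is of the kind used in \cite{CW}.

In this section $X=(X_i)_{i\in\Z/5}$. For $c=\cos\psi$ with $0<\psi<\pi/5$ we put
\begin{align*}
r_c&:=\sum_{i\in\Z/5}\bigl(X_i^4-2c\,X_i^2X_{i+1}^2+2(2c^2-1)X_i^2X_{i+2}^2\bigr),\\
F_c&:=T^4-2|X|^2T^2+r_c.
\end{align*}

\begin{lem}\label{lem:quartic}
The form $F_c$ is hyperbolic with respect to $(1,0,\dots,0)$. Moreover $r_c$ vanishes at the point $\xi$ with $\xi_0=\sqrt{2c}$, $\xi_{\pm1}=1$ and $\xi_{\pm2}=0$.
\end{lem}
\begin{proof}
Write $r_c(x)=z^\intercal Ez$, where $z_i=x_i^2$ and $E$ is the symmetric circulant matrix with entries $1$, $-\cos\psi$, $\cos2\psi$ at cyclic distance $0$, $1$, $2$. Put
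\[\eta:=\cos2\psi+\cos3\psi=2\cos\tfrac{5\psi}2\cos\tfrac\psi2>0.\]
For $u=(\xi_i^2)_i$, the vector $Eu$ has entry $0$ at the positions $0,\pm1$ and entry $\eta$ at the positions $\pm2$. So $r_c(\xi)=u^\intercal Eu=0$.

If $z\geq0$ and $z_0=0$, then
\[z^\intercal Ez=\Bigl|\sum_{j=1}^4(-1)^jz_j\exp(\sqrt{-1}\,j\psi)\Bigr|^2+2\eta z_1z_4\geq0.\]
By cyclic symmetry the same inequality holds whenever some entry of $z\geq0$ vanishes. An arbitrary $z\geq0$ can be written as $z'+tu$, where $t\geq0$ and $z'\geq0$ has a zero entry. Then $z^\intercal Ez=z'^\intercal Ez'+2t\,z'^\intercal Eu\geq0$.

All entries of $E$ are at most $1$, so $0\leq r_c(x)\leq|x|^4$. The roots of $F_c(T,x)$ are given by $T^2=|x|^2\pm\sqrt{|x|^4-r_c(x)}$ and are therefore real.
\end{proof}

\begin{lem}\label{lem:ideal}
There are no cubic forms $p_i\in\R[X]$ that vanish on all real zeros of $r_c$ and satisfy $\partial r_c/\partial c=\sum_iX_ip_i$.
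\end{lem}
\begin{proof}
Suppose that $p=(p_i)_i$ is such a tuple. Let $\Gamma$ be the finite orthogonal group generated by the sign changes and the dihedral permutations of the variables. Both $r_c$ and $\partial r_c/\partial c$ are $\Gamma$-invariant. So we may replace $p$ by the average of the maps $g^{-1}\circ p\circ g$ over $g\in\Gamma$. Then $p_i$ is odd in $X_i$ and even in the other variables, and dihedral symmetry gives
\[p_i=X_i\bigl(\alpha X_i^2+\beta(X_{i-1}^2+X_{i+1}^2)+\gamma(X_{i-2}^2+X_{i+2}^2)\bigr)\]
with $\alpha,\beta,\gamma$ independent of $i$. Comparing the coefficients of $X_0^4$ and $X_0^2X_1^2$ shows that $\alpha=0$ and $\beta=-1$. But then $p_0(\xi)=-2\sqrt{2c}\neq0$.
\end{proof}

We also need a classical fact about multiplicities, see \cite{ABG}. It follows quickly from Theorem~\ref{thm:hv}.

\begin{lem}\label{lem:mult}
Let $U$ be hyperbolic with respect to $e$, and let $a,b$ be real vectors. If $U(a+\tau e)$ vanishes to order $\mu\geq1$ at $\tau=0$, then the directional derivative $(\partial_bU)(a+\tau e)$ vanishes there to order at least $\mu-1$.
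\end{lem}
\begin{proof}
By Theorem~\ref{thm:hv} there are symmetric matrices $A_1,A_2$ with
\[U(a+\tau e+\ep b)=U(e)\det(\tau I+A_1+\ep A_2).\]
We may assume that $A_1$ is diagonal, and then $\mu$ of its rows are zero. So the determinant lies in the ideal $(\tau,\ep)^\mu$. Now differentiate with respect to $\ep$ at $\ep=0$.
\end{proof}

\begin{thm}\label{thm:algebraic}
Let $U$ be a hyperbolic form with coefficients in a subfield $K\subseteq\R$. If $F_c^m$ is a definite restriction of $U$ for some $m\geq1$, then $c$ is algebraic over $K$.
\end{thm}
\begin{proof}
Write $F:=F_c$ and $F^m=U\circ A$, where $e:=A(1,0,\dots,0)\in\La(U)$.

Let $b$ be a real vector and $G_b:=(\partial_bU)\circ A$. Let $x\in\R^5$, and let $t$ be a root of $F(T,x)$ of multiplicity $\mu$. Then $U(A(t,x)+\tau e)=F(t+\tau,x)^m$ vanishes to order $m\mu$ at $\tau=0$. By Lemma~\ref{lem:mult}, $G_b(T,x)$ vanishes at $t$ to order at least
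\[m\mu-1=(m-1)\mu+(\mu-1).\]
All roots of $F(T,x)$ are real, so $F(T,x)^{m-1}$ divides $G_b(T,x)$ for every real $x$. As $F$ is monic in $T$, division with remainder gives $G_b=F^{m-1}P_b$ with a cubic form $P_b$. The same count of orders shows that $P_b(T,x)$ vanishes at every multiple root of $F(T,x)$. If $r_c(x)=0$, then $0$ is such a root. Hence $P_b(0,X)$ vanishes on all real zeros of $r_c$.

Now assume that $c$ is transcendental over $K$. Since the characteristic is zero, there is a derivation $\delta:\R\to\R$ with $\delta|_K=0$ and $\delta c=1$. Apply it to the coefficients on both sides of $F^m=U\circ A$. It annihilates the coefficients of $U$, so the chain rule gives
\[mF^{m-1}\frac{\partial r_c}{\partial c}=T\,G_b+\sum_iX_i\,G_{b_i},\]
where $b$ and the $b_i$ are the columns of the real matrix $\delta A$. Dividing by $mF^{m-1}$ and setting $T=0$, we obtain
\[\frac{\partial r_c}{\partial c}=\sum_iX_i\,\frac{P_{b_i}(0,X)}m.\]
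This contradicts Lemma~\ref{lem:ideal}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:obstruction}]
The coefficients of the forms in $\mathcal U$ generate a countable field $K$. Take $F=F_c$ for any $c\in(\cos\frac\pi5,1)$ that is transcendental over $K$.
\end{proof}

We close with the limits of these results. The construction gives no useful bound on the number of variables of $U_{n,d}$, and we make no claim about efficiency. Theorem~\ref{thm:main} is exact for open cones and for closed dual cones. For closed hyperbolicity cones it only gives $\overline{\La(F)}$ as the closure of $\pi(\overline{\La(U)})$. Finally, one question lies between Theorems~\ref{thm:main} and~\ref{thm:obstruction} and is not settled here: is there a countable set of hyperbolicity cones that has every hyperbolicity cone as a linear \emph{section}? By Theorem~\ref{thm:obstruction}, the restricted forms in such a representation could not always be powers of the given form.

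\end{document}
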